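# Floating Bodies, Illumination Bodies, and the Best Approximation of a Given Convex Body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every convex body $K$ in $\mathbb R^d$, how many facets a circumscribed polytope needs in order to reach a given small error in volume. Let $M_t$ be the floating body of $M$ and
$$\Phi=\sup\{|M\setminus K| : M_t\subset K\subset M\}.$$
If $\Phi\le |K|/100$, some polytope $Q\supset K$ with at most $50\,\Phi/t$ facets satisfies $|Q\setminus K|\le\Phi$. Every polytope $Q\supset K$ with $n$ facets satisfies $|Q\setminus K|\ge\Phi-ent$. No constant depends on the dimension or on $K$.

We deduce an analogue of Macbeath's theorem for circumscribed polytopes. We also show that the illumination body determines the best approximation up to a factor $d$, which cannot be removed. For inscribed polytopes a dual quantity determines all polynomial rates, but the analogue of the main theorem is false in $\mathbb R^7$.

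## 1. Introduction

Let $K$ be a convex body in $\mathbb R^d$, $d\ge2$. We write $|\cdot|$ for volume and use the distance
$$d_S(K,C)=|K\setminus C|+|C\setminus K|.$$
There are two classical problems: approximation of $K$ from outside by polytopes with $n$ facets, and from inside by polytopes with $n$ vertices. We want the answer for the given body and the given $n$.

Most known results concern either the worst body or the limit $n\to\infty$. Macbeath [Mac] proved that the ball is the worst body for inscribed polytopes. For large $n$ its relative error is of order $d\,n^{-2/(d-1)}$, see [BI, D, GMR, GRS]. A worst-case bound of the same order for circumscribed polytopes follows from [NNR]. For bodies with $C^2$ boundary, Gruber [Gr] and Böröczky [Bö] found asymptotic formulas involving the affine surface area, and Ludwig [Lu] treated polytopes in arbitrary position. The dependence of the latter formulas on $d$ was settled in [LSW, K, GHK]. These results do not tell us whether a particular body is easy to approximate with a particular number of facets.

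For random polytopes the corresponding question was answered by Bárány and Larman [BL]: the expected missed volume has the order of $|K\setminus K_t|$ with $t=|K|/n$. Schütt [S2] looked for estimates of this kind for best approximation; see also [PSW, Section 3]. He bounded the inscribed error from above by means of the floating body $K_t$. He bounded the circumscribed error from below by means of the illumination body $K^t$: if $c_1^{-1}B_2^d\subset K\subset c_2B_2^d$, $t$ is small, and $(128\pi/7)^{(d-1)/2}\le n\le |K^t\setminus K|/(32edt)$, then every polytope $Q\supset K$ with $n$ facets satisfies
$$|K^t\setminus K|\le 10^7d^2(c_1c_2)^{2+\frac1{d-1}}\,|Q\setminus K|. \tag{1.1}$$
To our knowledge, no matching upper and lower bounds valid for all convex bodies were known for either problem.

We give such bounds for circumscribed polytopes. Theorem 2.1 determines the number of facets up to an absolute factor, in terms of the bodies whose floating body lies in $K$. Theorem 3.1 replaces this supremum by the explicit quantity $|K^t\setminus K|$. It contains a converse to (1.1), and a form of (1.1) with the constant $8d$ for polytopes in any position. For inscribed polytopes our answer is less complete. Theorem 4.1 determines all polynomial rates, but in general it leaves a logarithmic factor. Proposition 4.2 shows that some unbounded factor is necessary there.

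Halfspaces are closed. We denote the convex hull of $A$ and $B$ by $[A,B]$, the support function of $L$ by $h_L$, and its surface area measure by $S_L$. For $t>0$ the floating body $M_t$ of a convex body $M$ is the intersection of all halfspaces $H$ with $|M\setminus H|\le t$ [BL, SW]. It may be empty. The illumination body [W] is
$$L^t=\{x : |[x,L]\setminus L|\le t\}.$$
We have
$$|[x,L]\setminus L|=\frac1d\int\big(\langle x,u\rangle-h_L(u)\big)_+\,dS_L(u). \tag{1.2}$$
For polytopes this is a decomposition into pyramids, and the general case follows by continuity. In particular $L^t$ is a convex body that contains $L$ in its interior.

We use the Brunn–Minkowski inequality and Minkowski's first inequality [Sch], the latter in the form
$$|C|\le|L|\Big(1+\frac1{d|L|}\int(h_C-h_L)\,dS_L\Big)^d \tag{1.3}$$
for convex bodies $C$ and $L$. We also use Grünbaum's inequality [Grü]: a halfspace that contains the centroid of a convex body contains at least $1/e$ of its volume.

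## 2. The Floating Body

Put
$$\Phi_K(t)=\sup\{|M\setminus K| : M\text{ is a convex body},\ M_t\subset K\subset M\}.$$

**Theorem 2.1.** *Let $K$ be a convex body in $\mathbb R^d$ and $t>0$.*

*(i) Every polytope $Q\supset K$ with at most $n$ facets satisfies*
$$|Q\setminus K|\ge\Phi_K(t)-ent.$$

*(ii) If $\Phi_K(t)\le|K|/100$, there is a polytope $Q\supset K$ with at most $50\,\Phi_K(t)/t$ facets such that*
$$|Q\setminus K|\le\Phi_K(t).$$

Thus the error $\Phi_K(t)$ is reached with $50\,\Phi_K(t)/t$ facets, while $\eta\,\Phi_K(t)/(et)$ facets leave at least $(1-\eta)\Phi_K(t)$. By (i), $\Phi_K(t)\to0$ as $t\to0$, so the hypothesis of (ii) only excludes coarse approximations.

If $K$ is a polytope with $m$ facets, then $m/50\le\Phi_K(t)/t\le em$ for small $t$. So $\Phi_K$ recognizes the number of facets. In contrast, $|K\setminus K_t|$ is of order $t|\ln t|^{d-1}$ [S1].

Part (i) is a union bound, and the content of the theorem is that this bound is always sharp. This is not a general feature of covering problems. Passing from fractional to integral covers can cost a logarithmic factor [Lo], even for halfspaces in $\mathbb R^4$ [PT]. We avoid the loss by deleting facets, and log-concavity controls what happens far from $K$ when they are deleted.

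Macbeath's theorem does not carry over to circumscribed polytopes word for word: a triangle fits a disc better than it fits a square. The following substitute holds.

**Corollary 2.2.** *Let $K^*$ be obtained from $K$ by finitely many Steiner symmetrizations, or be a limit of such bodies, for instance a ball of volume $|K|$. Let $Q^*\supset K^*$ be a polytope with $n$ facets and $|Q^*\setminus K^*|\le\varepsilon$, where $0<\varepsilon\le|K|/200$. Then for every $0<\eta\le1$ there is a polytope $Q\supset K$ with at most $300\,n/\eta$ facets and $|Q\setminus K|\le(1+\eta)\varepsilon$.*

With $\eta=1/d$, no body needs more than $300d$ times as many facets as the ball to come within a factor $1+1/d$ of its error. The estimate in [NNR] gives such a comparison only with a factor exponential in $d$.

The first lemma is not new. Part (i) is the argument of [HSW, Theorem 1.1], and (ii) is the usual greedy procedure.

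**Lemma 2.3.** *Let $K\subset M$ be convex bodies.*

*(i) If $M_t\subset K$, then $K$ contains the centroid of every measurable set $A\subset M$ with $|A|>et$. In particular $|M\setminus H|\le et$ for every halfspace $H\supset K$.*

*(ii) There is an intersection $R$ of at most $|M\setminus K|/t$ halfspaces containing $K$ such that $|(R\cap M)\setminus K|\le\Phi_K(t)$.*

*Proof.* (i) Fix a direction $u$. Let $D=M\cap\{\langle x,u\rangle\ge s\}$ have volume $|A|$, and let $z$ be its centroid. By Grünbaum's inequality, every halfspace $G$ with $z\notin G$ has $|M\setminus G|\ge|D|/e>t$. Hence $z\in M_t\subset K$. The centroid $a$ of $A$ therefore satisfies $\langle a,u\rangle\le\langle z,u\rangle\le h_K(u)$. As $u$ is arbitrary, $a\in K$. The last assertion follows because the centroid of $M\setminus H$ is not in $H$.

(ii) As long as some halfspace containing $K$ removes more than $t$ from the current body, intersect with it. This stops after at most $|M\setminus K|/t$ steps. The final body $M'$ has $|M'\setminus H|\le t$ for all halfspaces $H\supset K$, so $(M')_t\subset K$. ∎

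The next lemma moves the facets of a polytope inwards so that little volume is lost and each facet meets $K$ substantially. The variational method is that of Minkowski's existence theorem.

**Lemma 2.4.** *Let $|K|=1$ and $\theta>0$. Let $Q=\bigcap_{i=1}^n\{\langle x,u_i\rangle\le h_i\}$ contain $K$, where the $u_i$ are distinct unit vectors. Then there are $\Delta_1,\dots,\Delta_n>0$ such that, with*
$$g_i(x)=\frac{\langle x,u_i\rangle-h_i}{\Delta_i},\qquad L=K\cap\{\max_i g_i\le-1\},$$
*we have $|L|\ge e^{-\theta}$ and*
$$\Delta_i\operatorname{vol}_{d-1}(L\cap\{g_i=-1\})\ge\frac{\theta e^{-\theta}}n,\qquad i=1,\dots,n.$$

*Proof.* For $\Delta\in[0,\infty)^n$ let $v(\Delta)$ be the volume of $K\cap\bigcap_i\{\langle x,u_i\rangle\le h_i-\Delta_i\}$. The function
$$v(\Delta)\prod_{i=1}^n\Delta_i^{\theta/n}$$
is continuous, has compact support, and is not identically zero. Let $\Delta$ be a point where it is maximal. Then all $\Delta_i$ are positive, and so is $|L|=v(\Delta)$.

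For $0<s<1$, the Brunn–Minkowski inequality, $v(0)=1$ and maximality give
$$v(\Delta)^s\le v(s\Delta)\le s^{-\theta}v(\Delta).$$
Hence $|L|\ge s^{\theta/(1-s)}$, and $s\to1$ gives $|L|\ge e^{-\theta}$.

Now replace $\Delta_i$ by $(1+\epsilon)\Delta_i$. By maximality,
$$|L\cap\{g_i>-1-\epsilon\}|\ge|L|\big(1-(1+\epsilon)^{-\theta/n}\big).$$
Dividing by $\epsilon$ and letting $\epsilon\to0$ gives the second assertion. ∎

**Lemma 2.5.** *Let $a:\mathbb R\to[0,\infty)$ be log-concave with $a(-1)>0$, and let $w=\int_0^1a$. If $w\le e^{-2}a(-1)$, then $\int_1^\infty a\le w$.*

*Proof.* Choose $\lambda_0\in[0,1]$ with $a(\lambda_0)\le w$. For $\lambda>1$, log-concavity at the points $-1<\lambda_0<\lambda$ gives
$$a(\lambda)\le a(\lambda_0)\Big(\frac{a(\lambda_0)}{a(-1)}\Big)^{\frac{\lambda-\lambda_0}{\lambda_0+1}}\le w\,e^{-(\lambda-1)}.$$
Integrate over $\lambda>1$. ∎

*Proof of Theorem 2.1.* (i) Let $M_t\subset K\subset M$. By Lemma 2.3(i), each of the halfspaces defining $Q$ removes at most $et$ from $M$. So $|M\setminus K|\le|Q\setminus K|+ent$.

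(ii) By scaling we may assume $|K|=1$. Write $\Phi=\Phi_K(t)\le1/100$. Every convex body $M\supset K$ with $|M\setminus K|\le t$ satisfies $M_t\subset K$, so $\Phi>0$.

Among all polytopes $Q\supset K$ with $|Q\setminus K|\le\Phi$, choose one with the least number $n$ of facets. We shall construct such a polytope with at most $n/2+25\Phi/t$ facets. Minimality then gives $n\le50\Phi/t$.

We first enlarge $Q$. Apply Lemma 2.4 with $\theta=18\Phi$, and put
$$g=\max_ig_i,\qquad M=\{g\le1\}.$$
Then $Q=\{g\le0\}$, $M$ is a polytope, and $\frac12(L+M)\subset Q$. By the Brunn–Minkowski inequality,
$$|M|\le\frac{|Q|^2}{|L|}\le(1+\Phi)^2e^{\theta}\le e^{20\Phi}\le1+23\Phi.$$
By Lemma 2.3(ii) there is an intersection $R$ of at most $23\Phi/t$ halfspaces containing $K$ such that
$$|(R\cap M)\setminus K|\le\Phi. \tag{2.1}$$

Next we show that, once $R$ is present, half of the facets of $Q$ can be deleted. The sets $A_i=\{g_i=g\}$ are convex and cover $\mathbb R^d$. They overlap only in null sets, since the $g_i$ are distinct affine functions. Put
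$$a_i(\lambda)=\Delta_i\operatorname{vol}_{d-1}\big(R\cap A_i\cap\{g_i=\lambda\}\big),\qquad w_i=\int_0^1a_i(\lambda)\,d\lambda.$$
The section in the first formula lies in the bounded set $\{g\le\lambda\}$. So $a_i$ is finite, and it is log-concave by the Brunn–Minkowski inequality. Since $L\subset K\subset R$, the set $L\cap\{g_i=-1\}$ lies in $R\cap A_i$. Thus Lemma 2.4 gives
$$a_i(-1)\ge\theta e^{-\theta}/n. \tag{2.2}$$

The number $w_i$ is the volume of $R\cap A_i\cap\{0<g\le1\}$, which is a subset of $(R\cap M)\setminus K$. By (2.1),
$$\sum_{i=1}^nw_i\le\Phi. \tag{2.3}$$
Let $I$ be the set of those $i$ with $w_i>e^{-2}\theta e^{-\theta}/n$. By (2.3),
$$\#I\le\frac{e^{2+\theta}\Phi}{\theta}\,n\le\frac{e^{2.18}}{18}\,n<\frac n2.$$
Keep only these facets, and put
$$Q'=R\cap\bigcap_{i\in I}\{g_i\le0\}.$$

A point of $Q'\setminus M$ lies in $R\cap A_i\cap\{g_i>1\}$ for some $i$, and necessarily $i\notin I$. For such $i$, Lemma 2.5 applies by (2.2). Therefore
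$$|Q'\setminus M|\le\sum_{i\notin I}\int_1^\infty a_i(\lambda)\,d\lambda\le\sum_{i\notin I}w_i\le\Phi.$$
Together with (2.1) this gives $|Q'\setminus K|\le2\Phi$. The polyhedron $Q'$ contains $K$ and has finite volume, so it is a polytope.

Finally, by Lemma 2.3(ii), at most $2\Phi/t$ further halfspaces reduce the error of $Q'$ to at most $\Phi$. The resulting polytope has at most $n/2+25\Phi/t$ facets. ∎

*Proof of Corollary 2.2.* Let $t>0$ and $M_t\subset K\subset M$. By Lemma 2.3(i) the pair $K\subset M$ has the following property:

$(*)$ $K$ contains the centroid of every measurable subset of $M$ of volume $3t$.

We check, in the manner of [Mac], that $(*)$ is preserved when both bodies are symmetrized. Write $M=\{(x,y):|y-\beta(x)|\le\ell(x)\}$, where $x$ runs over the projection of $M$ to $\mathbb R^{d-1}$. Its symmetral is $\{(x,y):|y|\le\ell(x)\}$. Let $A$ be a subset of the symmetral with volume $3t$ and centroid $(\bar x,\bar y)$. The two sets
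$$\{(x,\beta(x)\pm y):(x,y)\in A\}$$
lie in $M$ and have volume $3t$. Their centroids are $(\bar x,\bar\beta\pm\bar y)$, with the same number $\bar\beta$. Both belong to $K$, so $(\bar x,\bar y)$ belongs to the symmetral of $K$.

Suppose $K^*$ arises from finitely many symmetrizations, and let $M^*$ arise from $M$ by the same ones. By $(*)$, a halfspace containing $K^*$ removes at most $3t$ from $M^*$. Hence $|M|=|M^*|\le|Q^*|+3nt$, and so
$$\Phi_K(t)\le\varepsilon+3nt.$$
If $K^*$ is a limit of symmetrals, apply this to a slightly enlarged copy of $Q^*$ and pass to the limit. Now take $t=\eta\varepsilon/(3n)$ in Theorem 2.1(ii). ∎

## 3. The Illumination Body

**Theorem 3.1.** *Let $K$ be a convex body in $\mathbb R^d$ and $t>0$.*

*(i) If $|K^t\setminus K|\le|K|/200$, there is a polytope $Q\supset K$ with at most $600\,|K^t\setminus K|/t$ facets such that*
$$|Q\setminus K|\le2\,|K^t\setminus K|.$$

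*(ii) If $|K^t\setminus K|\le|K|/2$, then every polytope $Q$ with at most $n$ facets, in any position, satisfies*
$$|K^t\setminus K|\le4d\,\big(d_S(K,Q)+nt\big).$$

For $n\le|K^t\setminus K|/(8dt)$, part (ii) gives $|K^t\setminus K|\le8d\,d_S(K,Q)$. This should be compared with (1.1).

To see how sharp the theorem is, let $E_K(t)$ be the infimum of $|Q\setminus K|+nt$ over all $n$ and all polytopes $Q\supset K$ with $n$ facets. Under the hypothesis of (i),
$$\frac1{4d}\,|K^t\setminus K|\le E_K(t)\le602\,|K^t\setminus K|. \tag{3.1}$$
Both sides have the right order in $d$.

If $K$ is a polytope with $m$ facets, then $E_K(t)\le mt$. By (1.2), passing to $K^t$ raises a facet $F$ by $dt/\operatorname{vol}_{d-1}(F)$, except near its boundary. So $|K^t\setminus K|\ge(dm-o(1))t$, and the factor $d$ on the left is needed.

If $K$ is smooth with positive curvature, the formulas of Werner [W] and Gruber [Gr] apply, with the constant in the latter estimated by Zador [Z]. They show that, as $t\to0$, both $|K^t\setminus K|$ and $E_K(t)$ are of order
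$$d\,t^{\frac2{d+1}}\int_{\partial K}\kappa^{\frac1{d+1}}\,d\mu,$$
where $\kappa$ is the Gauss–Kronecker curvature. So the right side cannot be improved by a factor tending to zero with $d$.

The theorem also characterizes the bodies with a given rate of approximation.

**Corollary 3.2.** *For a convex body $K$ and $\alpha>0$ the following are equivalent.*

*(a) There are polytopes $Q_n\supset K$ with at most $n$ facets and $|Q_n\setminus K|=O(n^{-\alpha})$.*

*(b) There are polytopes $Q_n$ with at most $n$ facets and $d_S(K,Q_n)=O(n^{-\alpha})$.*

*(c) $|K^t\setminus K|=O(t^{\alpha/(1+\alpha)})$ as $t\to0$.*

Clearly (a) implies (b). Part (ii) of the theorem with $n=\lceil t^{-1/(1+\alpha)}\rceil$ shows that (b) implies (c). Part (i), with $t$ a large multiple of $n^{-(1+\alpha)}$, shows that (c) implies (a).

Pyramids over the facets with apex in $K^t$ are also the starting point of [S2]. We choose the apexes so that the pyramids do not overlap.

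**Lemma 3.3.** *Let $g_1,\dots,g_n$ be distinct nonconstant affine functions, $Q=\{\max_ig_i\le0\}$ a polytope, and $F_i=Q\cap\{g_i=0\}$. For some of the indices $i$, let $z_i$ be a point with $g_i(z_i)=1$ and $g_j(z_i)\le1$ for all $j$. Then the pyramids $[z_i,F_i]$ meet each other and $Q$ only in null sets.*

*Proof.* At $x=(1-\lambda)y+\lambda z_i$ with $y\in F_i$, we have $g_j(x)\le\lambda=g_i(x)$ for all $j$. Hence the pyramid with index $i$ meets $Q$ only in $\{g_i=0\}$, and meets the pyramid with index $j$ only in $\{g_i=g_j\}$. ∎

*Proof of Theorem 3.1.* (i) Let $M_{t/6}\subset K\subset M$. For $y\in M\setminus K$, choose a halfspace $H\supset K$ with $y\notin H$. If $y\in[x,K]$, then $x\notin H$. By Lemma 2.3(i), the set of such $x\in M$ has volume at most $et/6\le t/2$.

For $x\in M$ we have $[x,K]\subset M$. So Fubini's theorem gives
$$t\,|M\setminus K^t|\le\int_{M\setminus K}|[x,K]\setminus K|\,dx\le\frac t2\,|M\setminus K|.$$
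Thus at least half of $M\setminus K$ lies in $K^t$. It follows that
$$\Phi_K(t/6)\le2\,|K^t\setminus K|,$$
and Theorem 2.1(ii) gives the assertion.

(ii) Assume $|K|=1$, and put $\delta=d_S(K,Q)$ and $\sigma=\delta+nt$. If $\sigma>1/(8d)$ there is nothing to prove, so let $\sigma\le1/(8d)$.

We first balance the facets, as is done for the ball in [LSW]. Write $Q=\bigcap_i\{\langle x,u_i\rangle\le h_i^0\}$ with distinct unit vectors $u_i$. Minimize the distance from $K$ to $\bigcap_i\{\langle x,u_i\rangle\le h_i\}$ over all $h$ with $h_i\le h_i^0$ for every $i$. The distance is continuous in $h$, and it is at least $1$ if some $h_i\le-h_K(-u_i)$. So the minimum is attained, at a polytope $Q'$ with $d_S(K,Q')\le\delta$. In particular $15/16\le|Q'|\le1+\delta$.

From now on we keep only the indices $i$ that correspond to facets $F_i$ of $Q'$. Lowering $h_i$ removes a thin slab from $Q'$. By minimality, at least half of this slab lies in $K$. Letting its thickness tend to zero, and using that $K$ is closed, we get
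$$\operatorname{vol}_{d-1}(F_i\cap K)\ge\tfrac12\operatorname{vol}_{d-1}(F_i). \tag{3.2}$$

Let $z_i\in K^t$ maximize $\langle\cdot,u_i\rangle$, and put $\Delta_i=\langle z_i,u_i\rangle-h_i$. This number is positive, because $F_i$ meets $K$ and $K$ lies in the interior of $K^t$. Let $T_i=[z_i,F_i\cap K]$. Since $T_i\subset[z_i,K]$, we have $|T_i\setminus K|\le t$.

By Lemma 3.3 with $g_i=(\langle\cdot,u_i\rangle-h_i)/\Delta_i$, the sets $T_i\cap K$ are, up to null sets, disjoint subsets of $K\setminus Q'$. With (3.2) this gives
$$\frac1d\sum_i\Delta_i\operatorname{vol}_{d-1}(F_i)\le2\sum_i|T_i|\le2(nt+\delta)=2\sigma.$$
The left side equals $\frac1d\int(h_{K^t}-h_{Q'})\,dS_{Q'}$. By (1.3),
$$|K^t|\le|Q'|\Big(1+\frac{2\sigma}{|Q'|}\Big)^d\le\exp\Big(\delta+\frac{32}{15}\,d\sigma\Big)\le e^{3d\sigma}\le1+4d\sigma,$$
where the last step uses $d\sigma\le1/8$. ∎

## 4. Inscribed Polytopes

For inscribed polytopes, the illumination body takes the place that the floating body has in Section 2. Put
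$$\Psi_K(t)=\sup\{|K\setminus L| : L\text{ is a convex body},\ L\subset K\subset L^t,\ |L|\ge|K|/2\}.$$
Let $n_0(K)$ be the least number of vertices of a polytope in $K$ with at least half the volume of $K$.

**Theorem 4.1.** *Let $K$ be a convex body in $\mathbb R^d$ and $0<t<|K|$.*

*(i) Every polytope $P\subset K$ with at most $n$ vertices satisfies*
$$|K\setminus P|\ge\Psi_K(t)-2dnt.$$

*(ii) There is a polytope $P\subset K$ with $|K\setminus P|\le\Psi_K(t)$ that has at most*
$$n_0(K)+2\sum_{j=1}^{J}\frac{\Psi_K(2^jt)}{2^jt}$$
*vertices, where $J=\lceil\log_2(|K|/t)\rceil$.*

As in Corollary 3.2, it follows that the best error with $n$ vertices is $O(n^{-\alpha})$ if and only if $\Psi_K(t)=O(t^{\alpha/(1+\alpha)})$. In that case the sum in (ii) is bounded by a geometric series. The polytope in (ii) is built greedily, in the spirit of [GMR, S2]. So one greedy procedure attains, for every convex body, every polynomial rate that is attainable at all.

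The sum in (ii) cannot be replaced by a constant multiple of $\Psi_K(t)/t$, even if the constant depends on $d$.

**Proposition 4.2.** *For every $C>0$ there are a polytope $K\subset\mathbb R^7$ and $t>0$ such that*
$$|K\setminus P|+nt\ge C\big(\Psi_K(t)+n_0(K)\,t\big)$$
*for all $n$ and all polytopes $P\subset K$ with $n$ vertices.*

The following lemma allows fractional vertices, an idea found in [HS].

**Lemma 4.3.** *Let $L\subset K\subset L^t$ and $|L|\ge|K|/2$. Let $v_1,\dots,v_r\in K$, let $\lambda_1,\dots,\lambda_r\ge0$, and put $N=\sum\lambda_i$. If a convex body $P\subset K$ satisfies*
$$h_P-h_L\le\sum_i\lambda_i\big(\langle v_i,\cdot\rangle-h_L\big)_+,$$
*then $|P|\le|L|+2dNt$.*

*Proof.* By (1.2), $\frac1d\int(h_P-h_L)\,dS_L\le Nt$. By (1.3), $|P|\le|L|\,e^{dNt/|L|}$. This gives the claim if $dNt\le|L|$. Otherwise $2dNt>|K|\ge|P|$. ∎

*Proof of Theorem 4.1.* (i) We may assume $|P|>0$. Apply Lemma 4.3 to the vertices of $P$ with all weights equal to $1$, and take the supremum over $L$.

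(ii) Start with a polytope $P\subset K$ that has $n_0(K)$ vertices and $|P|\ge|K|/2$. Since $2^Jt\ge|K|$, we have $K\subset P^{2^Jt}$.

For $j=J,J-1,\dots,1$ in turn, do the following. As long as some $x\in K$ has $|[x,P]\setminus P|>2^{j-1}t$, replace $P$ by $[x,P]$. Stage $j$ begins with $K\subset P^{2^jt}$, hence with $|K\setminus P|\le\Psi_K(2^jt)$. So it adds at most $\Psi_K(2^jt)/(2^{j-1}t)$ points, and it ends with $K\subset P^{2^{j-1}t}$. After the last stage $K\subset P^t$, so $|K\setminus P|\le\Psi_K(t)$. ∎

*Proof of Proposition 4.2.* We use a theorem of Alon [Al]. For every $A\ge1$ there are $\epsilon\in(0,1]$ and a finite set $X\subset\mathbb R^2$ with the following property. Let $\mathcal L$ be the family of lines containing at least $k=\epsilon\,\#X$ points of $X$. Then every subset of $X$ with at most $m=A/\epsilon$ elements misses some line of $\mathcal L$.

Since $X$ itself misses no line of $\mathcal L$, we have $k>1$, and $\mathcal L$ is finite. After a rotation, no line of $\mathcal L$ is vertical.

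*The construction.* To the line $a=\{(\xi,\zeta):\zeta=\alpha\xi+\beta\}$ assign the point
$$u_a=(\alpha,\beta,\alpha^2,\alpha\beta,\beta^2)\in\mathbb R^5.$$
Add finitely many nonvertical lines that miss $X$, so that the points $u_a$ affinely span $\mathbb R^5$. Let $U$ be their convex hull. Each $u_a$ is a vertex of $U$, since the squared distance from a fixed pair $(\alpha,\beta)$ is an affine function of $u$.

For $x=(\xi,\zeta)\in X$, the expression $1-\gamma(\alpha\xi+\beta-\zeta)^2$ is also an affine function of $u$. Call it $l_x$. For large $\gamma$ we have
$$l_x(u_a)=1\ \text{ if }x\in a,\qquad l_x(u_a)\le0\ \text{ if }x\notin a.$$
Translate $U$, together with these functions, so that $0$ is an interior point of $U$. Write $l_x(u)=\langle p_x,u\rangle+c_x$.

Let $Z$ be the number of facets of $U$. Let $w_1,\dots,w_Z$ be the vertices of a regular polygon inscribed in the unit circle. On $\mathbb R^5\times\mathbb R^2$ put
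$$g_{a,j}(p,q)=\langle p,u_a\rangle+\langle q,w_j\rangle-1,\qquad B=\{\max_{a,j}g_{a,j}\le0\}.$$
The polytope $B$ is the polar of the product of $U$ and the polygon. It has $2Z$ vertices, and one facet $F_{a,j}$ for each pair $(a,j)$. By symmetry, $b_a=|[0,F_{a,j}]|$ does not depend on $j$.

The point $o_j=(0,w_j)$ lies in $F_{a,j}$ for every $a$, and $g_{a,i}(o_j)<0$ for $i\ne j$. For small $\eta>0$ put
$$v_{x,j}=o_j+\eta\,(p_x,c_xw_j),$$
and let $K$ be the convex hull of $B$ and all the points $v_{x,j}$. Then
$$g_{a,j}(v_{x,j})=\eta\,l_x(u_a),\qquad g_{a,i}(v_{x,j})<0\quad(i\ne j). \tag{4.1}$$
In particular $g_{a,j}\le\eta$ on $K$, and $g_{a,j}\le0$ on $K$ if $a\notin\mathcal L$. Finally put
$$t=\frac\eta m\min_{a\in\mathcal L}b_a.$$

For $a\in\mathcal L$, let $y_{a,j}$ be the average of the points $v_{x,j}$ with $x\in a$. Then $g_{a,j}(y_{a,j})=\eta$. So the pyramid $T_{a,j}=[y_{a,j},F_{a,j}]\subset K$ has volume $\eta b_a\ge mt$. By Lemma 3.3, these pyramids overlap each other and $B$ only in null sets.

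*The lower bound.* We claim that every polytope $P\subset K$ with $n$ vertices satisfies
$$|K\setminus P|+nt\ge Zmt/16. \tag{4.2}$$
We may assume $n<Zm/16$. By Carathéodory's theorem, $P$ lies in the convex hull of $B$ and at most $8n<Zm/2$ of the points $v_{x,j}$. So for at least $Z/2$ indices $j$, at most $m$ of the points $v_{x,j}$ are used.

For each such $j$, the corresponding points $x$ miss some line $a\in\mathcal L$. By (4.1), $g_{a,j}\le0$ on $P$, so $P$ misses $T_{a,j}$ up to a null set. Hence $|K\setminus P|\ge Zmt/2$, which proves (4.2).

*The upper bound.* Let $K'$ be the convex hull of $B$ and the points $y_{a,j}$. We first show that
$$|K\setminus K'|=o(\eta)\qquad(\eta\to0). \tag{4.3}$$
Fix $a\in\mathcal L$, an index $j$, and $0<s\le1$. Let $z\in K$ satisfy $g_{a,j}(z)=s\eta$. Write $z$ as a convex combination of a point of $B$ and the points $v_{x,i}$. By (4.1), the points with $i=j$ have total weight at least $s$. Replacing each $v_{x,i}$ by $o_i$ shows that $z$ is within $O(\eta)$ of $s\,o_j+(1-s)B$.

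Therefore, as $\eta\to0$, the section $K\cap\{g_{a,j}=s\eta\}$ eventually lies in any given neighborhood of $s\,o_j+(1-s)F_{a,j}$. The upper limit of its $6$-dimensional volume is thus at most $(1-s)^6\operatorname{vol}_6(F_{a,j})$. The sections are uniformly bounded, so integrating over $s$ gives
$$|K\cap\{g_{a,j}>0\}|\le\eta b_a+o(\eta).$$
Summing over $a\in\mathcal L$ and $j$, we get $|K\setminus B|\le\eta Z\sum_{a\in\mathcal L}b_a+o(\eta)$. Since $K'$ contains $B$ and all the pyramids $T_{a,j}$, (4.3) follows.

Now let $L\subset K\subset L^t$ with $|L|\ge|K|/2$. Each $y_{a,j}$ is an average of at least $k$ of the points $v_{x,j}$. So Lemma 4.3 applies to $K'$, with weight $1$ on each vertex of $B$ and weight $1/k$ on each $v_{x,j}$. The total weight is $2Z+Z/\epsilon\le3Z/\epsilon$. Hence
$$\Psi_K(t)\le|K\setminus K'|+42\,Zt/\epsilon.$$
For small $\eta$ we have $|B|\ge|K|/2$, so $n_0(K)\le2Z$. Since $t$ is a fixed multiple of $\eta$, (4.3) gives, for small $\eta$,
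$$\Psi_K(t)+n_0(K)\,t\le45\,Zt/\epsilon=45\,Zmt/A.$$
Comparing with (4.2) proves the proposition for $A\ge720\,C$. ∎

## References

[Al] N. Alon, A non-linear lower bound for planar epsilon-nets, Discrete Comput. Geom. 47 (2012), 235–244.

[BL] I. Bárány and D. G. Larman, Convex bodies, economic cap coverings, random polytopes, Mathematika 35 (1988), 274–291.

[Bö] K. Böröczky Jr., Approximation of general smooth convex bodies, Adv. Math. 153 (2000), 325–341.

[BI] E. M. Bronshtein and L. D. Ivanov, The approximation of convex sets by polyhedra, Siberian Math. J. 16 (1975), 852–853.

[D] R. M. Dudley, Metric entropy of some classes of sets with differentiable boundaries, J. Approx. Theory 10 (1974), 227–236.

[GMR] Y. Gordon, M. Meyer and S. Reisner, Constructing a polytope to approximate a convex body, Geom. Dedicata 57 (1995), 217–222.

[GRS] Y. Gordon, S. Reisner and C. Schütt, Umbrellas and polytopal approximation of the Euclidean ball, J. Approx. Theory 90 (1997), 9–22.

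[GHK] Y. Gorodzha, S. Hoehner and G. Kur, Approximating the Euclidean ball by polytopes: surprising rates in high dimensions, arXiv:2610.34651.

[Gr] P. M. Gruber, Asymptotic estimates for best and stepwise approximation of convex bodies II, Forum Math. 5 (1993), 521–538.

[Grü] B. Grünbaum, Partitions of mass-distributions and of convex bodies by hyperplanes, Pacific J. Math. 10 (1960), 1257–1261.

[HS] H. Huang and B. A. Slomka, Approximations of convex bodies by measure-generated sets, Geom. Dedicata 200 (2019), 173–196.

[HSW] H. Huang, B. A. Slomka and E. M. Werner, Ulam floating bodies, arXiv:1803.08224.

[K] G. Kur, Approximation of the Euclidean ball by polytopes with a restricted number of facets, arXiv:1705.00210.

[Lo] L. Lovász, On the ratio of optimal integral and fractional covers, Discrete Math. 13 (1975), 383–390.

[Lu] M. Ludwig, Asymptotic approximation of smooth convex bodies by general polytopes, Mathematika 46 (1999), 103–125.

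[LSW] M. Ludwig, C. Schütt and E. Werner, Approximation of the Euclidean ball by polytopes, Studia Math. 173 (2006), 1–18.

[Mac] A. M. Macbeath, An extremal property of the hypersphere, Proc. Cambridge Philos. Soc. 47 (1951), 245–247.

[NNR] M. Naszódi, F. Nazarov and D. Ryabogin, Fine approximation of convex bodies by polytopes, arXiv:1705.01867.

[PT] J. Pach and G. Tardos, Tight lower bounds for the size of epsilon-nets, J. Amer. Math. Soc. 26 (2013), 645–658.

[PSW] J. Prochno, C. Schütt and E. M. Werner, Best and random approximation of a convex body by a polytope, arXiv:2111.07306.

[Sch] R. Schneider, Convex Bodies: The Brunn–Minkowski Theory, 2nd ed., Cambridge University Press, 2014.

[S1] C. Schütt, The convex floating body and polyhedral approximation, Israel J. Math. 73 (1991), 65–77.

[S2] C. Schütt, Floating body, illumination body, and polytopal approximation, arXiv:math/9609206.

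[SW] C. Schütt and E. Werner, The convex floating body, Math. Scand. 66 (1990), 275–290.

[W] E. Werner, Illumination bodies and affine surface area, Studia Math. 110 (1994), 257–269.

[Z] P. L. Zador, Asymptotic quantization error of continuous signals and the quantization dimension, IEEE Trans. Inform. Theory 28 (1982), 139–149.
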